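\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OS}{\mathcal{O}_S}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[The equation $U_n-b^m=c$ for large bases]{The number of solutions of $U_n-b^m=c$ for large bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(U_n)$ be a simple integer linear recurrence sequence with a dominant root $\alpha>1$ whose coefficient is positive. Under further conditions, Heintze, Tichy, Vukusic and Ziegler proved that $U_n-b^m=c$ has at most two solutions once $b$ is large, and they suggested that the true bound might be one. We settle this question. For irrational $\alpha$, all but finitely many pairs $(b,c)$ with two solutions come from finitely many identities between recurrence sequences. Such identities can occur. They do not occur for the Fibonacci numbers, nor for any sequence with an irreducible characteristic polynomial of degree at least three. We also prove the bound two for all non-degenerate sequences other than $a\alpha^n+a_2(\pm1)^n$, without the further conditions. The bounds for $b$ are ineffective.
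\end{abstract}

\maketitle

\section{Introduction}

Pillai \cite{Pillai} showed that, for fixed coprime integers $a,b\ge2$, a large integer has at most one representation as $a^n-b^m$. Beginning with Ddamulira, Luca and Rakotomalala \cite{DLR}, many authors have replaced the powers by linear recurrence sequences. Chim, Pink and Ziegler \cite{CPZ} proved a general theorem for two fixed sequences.

Less is known about the equation
\begin{equation}\label{eq:main}
U_n-b^m=c
\end{equation}
when the sequence $(U_n)$ is fixed but the base $b$ varies. For $U_n=a^n$ and $c\neq0$, Bennett \cite{Bennett} proved that there are at most two solutions. For the Fibonacci numbers and prime $b$, Batte, Ddamulira, Kasozi and Luca \cite{BDKL} obtained the bound four, allowing $m=0$. Heintze and Ziegler \cite{HZ} studied the opposite situation, in which $b$ is fixed and the sequence varies.

The closest earlier result is due to Heintze, Tichy, Vukusic and Ziegler \cite{HTVZ}. They consider a simple sequence $U_n=a\alpha^n+\cdots$ with dominant root $\alpha>1$ and $a>0$, and assume that
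\begin{itemize}
\item[(H1)] $\alpha$ is irrational;
\item[(H2)] $a$ and $\alpha$ are multiplicatively independent;
\item[(H3)] $\alpha^z-1\ne a^x\alpha^y$ for all integers $z\geq1$ and all $x,y\in\QQ$ with $-1<x<0$.
\end{itemize}
They find effective constants $B$ and $N_0$ such that, for $b>B$, Equation~\eqref{eq:main} has at most two solutions with $n\ge N_0$ and $m\geq 1$. Their proof uses a third solution to eliminate $\log b$, and they suggest that the statement might remain true with one solution in place of two.

Assuming only (H1), we give a necessary and sufficient condition for this to be so. The condition holds for the Fibonacci and the Tribonacci numbers, but it fails for some sequences satisfying (H1)--(H3). We also show that for non-degenerate sequences the bound two needs none of (H1)--(H3), apart from an evident exception.

The results are stated in Section~\ref{sec:results}. Section~\ref{sec:tools} lists the theorems that we quote, and Section~\ref{sec:overview} explains the method. The proofs occupy Sections~\ref{sec:exp}--\ref{sec:three}.

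\section{Notation and results}\label{sec:results}

Throughout, $(U_n)_{n\ge0}$ is a sequence of integers of the form
\[
U_n=a_1\alpha_1^n+\dots+a_d\alpha_d^n,
\]
with distinct non-zero algebraic integers $\alpha_i$ and non-zero algebraic numbers $a_i$. Galois conjugation permutes the pairs $(a_i,\alpha_i)$. We write $a=a_1$ and $\alpha=\alpha_1$, and we always assume that
\[
a>0,\qquad \alpha>1,\qquad \alpha>|\alpha_i|\quad(i\ge2).
\]
The sequence is \emph{non-degenerate} if no quotient $\alpha_i/\alpha_j$ with $i\ne j$ is a root of unity. Let $N_0\ge0$ be any integer such that the terms $U_n$ with $n\ge N_0$ are distinct. Solutions of \eqref{eq:main} are always understood to have $n\ge N_0$, $m\ge1$ and $b\ge2$. Two solutions with the same $(b,c)$ amount to a solution of
\begin{equation}\label{eq:two}
U_{n_1}-U_{n_2}=b^p-b^q,\qquad n_1,n_2\ge N_0,\quad b\ge2,\quad p>q\ge1.
\end{equation}
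The integers $p$ and $q$ need not be prime. A \emph{family} is a set of solutions of \eqref{eq:two} with fixed $p,q$ and with
\[
n_1=u_1t+v_1,\qquad n_2=u_2t+v_2,\qquad b=V_t\qquad(t=0,1,2,\dots),
\]
where $u_1>0$ and $u_2,v_1,v_2\ge0$ are integers and $(V_t)$ is a simple linear recurrence sequence.

\begin{thm}\label{thm:structure}
Let $\alpha$ be irrational.
\begin{itemize}
\item[(i)] In every solution of \eqref{eq:two}, the exponent $p$ is bounded by an effectively computable constant depending only on $(U_n)$.
\item[(ii)] The set of solutions $(n_1,n_2,b,p,q)$ of \eqref{eq:two} is the union of a finite set and finitely many families.
\end{itemize}
Consequently, if there is no family, then \eqref{eq:main} has at most one solution for all but finitely many pairs $(b,c)$. If there is a family, then for infinitely many $b$ there is a $c$ with two solutions.
\end{thm}

For irreducible recurrences, families are rare.

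\begin{thm}\label{thm:irred}
Let $d\ge2$ and let $\prod_i(X-\alpha_i)$ be irreducible over $\QQ$. Then \eqref{eq:main} has at most one solution for all but finitely many pairs $(b,c)$, except possibly if $\alpha$ is a quadratic unit and the denominator of the rational number $a_1a_2$ is divisible by $27$ or by $64$. In that case every family has $(p,q)=(2,1)$ or $(3,1)$.
\end{thm}

The Fibonacci, Lucas and Pell numbers have $a_1a_2=-1/5$, $1$ and $-1/8$, respectively. Hence we obtain the following.

\begin{cor}
Let $(U_n)$ be the Fibonacci, Lucas, Pell, Padovan or Tribonacci sequence, or the $k$-generalized Fibonacci sequence for a fixed $k\geq 2$. There is a constant $B$ such that \eqref{eq:main} has at most one solution for every $b>B$ and every $c\in\ZZ$.
\end{cor}

In the last theorem $\alpha$ may be rational.

\begin{thm}\label{thm:three}
Let $(U_n)$ be non-degenerate and not of the form $a\alpha^n$ or $a\alpha^n+a_2(\pm1)^n$. There is a constant $B$ such that \eqref{eq:main} has at most two solutions for every $b>B$ and every $c\in\ZZ$.
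\end{thm}

\begin{rem}
The bound two is best possible, both in Theorem~\ref{thm:three} and in \cite{HTVZ}. Let $\theta=4+\sqrt{15}$ and $U_n=(\theta^{2n+1}+\theta^{-2n-1})/8$, so that $U_0=1$, $U_1=61$ and $U_{n+2}=62U_{n+1}-U_n$. With $b=4U_t$ we have
\[
U_{3t+1}-b^3=U_t-b=-3U_t\qquad\text{for all }t\ge0.
\]
Here $\alpha=\theta^2$ is a unit and $a=\theta/8$ has norm $1/64$, so (H1) and (H2) hold. Every $\alpha^z-1$ is divisible by $\alpha-1$, which has norm $-60$, whereas $a^x\alpha^y$ is a unit at all primes above $3$. So (H3) holds as well.
\end{rem}

\begin{rem}
The previous example shows that the exception $64$ in Theorem~\ref{thm:irred} is needed. So is the exception $27$. Let $U_0=0$, $U_1=1$ and $U_{n+2}=25U_{n+1}-U_n$, so that $a_1a_2=-1/(27\cdot23)$. Then
\[
U_{3t+2}-U_{3t+1}=b^3-b\qquad\text{for }b=3(U_{t+1}-U_t).
\]
Indeed, $b=\xi\alpha^t+\xi'\alpha^{-t}$ with $\xi\xi'=1/3$. Thus both sides are linear combinations of $\alpha^{3t}$ and $\alpha^{-3t}$, and both take the values $24$ and $373176$ at $t=0$ and $t=1$.
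\end{rem}

\begin{rem}
Neither hypothesis of Theorem~\ref{thm:three} can be dropped. For the second, take $U_n=2^n$, $b=2^j$ and $c=0$. For the first, let $L_n$ be the Lucas numbers, put $U_n=L_{n/j}^{\,j}$ if $n\equiv j\pmod 6$ with $j\in\{2,3\}$, and put $U_n=L_n$ otherwise. Then $b=L_{6t+1}$ and $c=0$ give three solutions.
\end{rem}

\begin{rem}
In contrast to the constant $B$ in \cite{HTVZ}, our bounds for $b$ are not effective. Only Theorem~\ref{thm:structure}(i) is.
\end{rem}

\section{Results from Diophantine approximation}\label{sec:tools}

We write $h$ for the absolute logarithmic height. The height of a hyperplane is the projective height of its coefficient vector, and $\|F\|$ is the largest absolute value of a coefficient of the polynomial $F$. Liouville's inequality, Siegel's lemma and the adelic form of Minkowski's second theorem can be found in \cite{BG}, as can the next two propositions.

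\begin{prop}[Subspace Theorem]\label{prop:subspace}
Let $K$ be a number field, let $S$ be a finite set of places containing the infinite ones, and let $\delta>0$. For $v\in S$ let $L_{v,1},\dots,L_{v,N}$ be independent linear forms over $K$ in $N$ variables. The non-zero $x\in\OS^N$ with $\prod_{v,i}|L_{v,i}(x)|_v\le e^{-\delta h(x)}$ lie in finitely many proper subspaces of $K^N$.
\end{prop}

\begin{prop}[Unit equations]\label{prop:unit}
Consider an infinite sequence of solutions of $x_1+\dots+x_N=0$ in a finitely generated subgroup of $\overline\QQ^{\,*}$. On some infinite subsequence, every $x_i$ has a constant ratio to some $x_j$ with $j\neq i$.
\end{prop}

We also use the Skolem--Mahler--Lech theorem: the zeros of a linear recurrence sequence form the union of a finite set and finitely many arithmetic progressions, and there are no progressions if the sequence is non-zero and non-degenerate.

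\begin{prop}[Philippon]\label{prop:zero}
For $t\ge1$ there is an effective integer $c(t)\geq1$ with the following property. Let $\Sigma$ be a finite subset of the group $G=\CC^t\times\CC^*$ containing the identity. Suppose that a non-zero polynomial with partial degrees at most $T_1,\dots,T_t,S$, all positive, vanishes on every sum in $G$ of $t+1$ elements of $\Sigma$. Then there are a subspace $E\subseteq\CC^t$ and a subgroup $G'\ne G$, equal to $E\times\{1\}$ or to $E\times\CC^*$, such that
\[
\#(\Sigma\bmod G')\le c(t)\,S\prod_{i\in I}T_i
\]
whenever the standard basis vectors with indices in $I$ form a basis of $\CC^t/E$.
\end{prop}

This follows from \cite[Th\'eor\`eme 2.1]{Philippon} for $G\subset(\mathbb P^1)^{t+1}$. Indeed, $E$ projects isomorphically onto the coordinates outside $I$, so the multihomogeneous degree of $G'$ is at least $\prod_{i\notin I}T_i$.

\begin{prop}[Generalized Roth lemma]\label{prop:roth}
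For $M,N\ge2$ and $\sigma>0$ there is $\omega>1$ with the following property. Let $r_1,d_1,\dots,r_M,d_M$ be positive integers, each at least $\omega$ times the next. Let $F\ne0$ be an integer polynomial in variables $W_1,\dots,W_M$ and in blocks $Z_1,\dots,Z_M$ of $N$ variables, of degree at most $r_h$ in $W_h$ and homogeneous of degree $d_h$ in $Z_h$. Let $\gamma_h\in\overline\QQ$, and let $E_h\subset\overline\QQ^N$ be hyperplanes with given bases, such that
\[
\min\bigl(r_h\,h(\gamma_h),\ d_h\,h(E_h)\bigr)\ge\omega\,(r_1+\log\|F\|)\qquad(1\le h\le M).
\]
Then some derivative $\prod_h\partial_{W_h}^{j_h}\partial_{Z_h}^{I_h}F$ with $\sum_h(j_h/r_h+|I_h|/d_h)\le\sigma$ is non-zero at a point $(\gamma_h,z_h)_h$, where each $z_h$ is a combination of the basis of $E_h$ with integer coefficients of absolute value at most $\omega$.
\end{prop}

This follows from \cite[Proposition 12.1]{EF} with $2M$ blocks; see also \cite{Evertse}. One homogenizes $W_h$ with a variable $W_h'$, adds $N-2$ dummy variables, and uses the hyperplane $W_h=\gamma_hW_h'$. Euler's identity removes the derivatives with respect to $W_h'$.

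\section{Overview of the proofs}\label{sec:overview}

For a solution of \eqref{eq:two} we write $n=n_1$ and $k=n_1-n_2$. Only finitely many solutions have $n$ below a given bound. For large $n$ we have $k\ge1$ and
\begin{equation}\label{eq:basic}
b^p(1-b^{q-p})=a\alpha^n(1-\alpha^{-k})\bigl(1+O(e^{-\delta n})\bigr),\qquad\text{hence}\quad b^p\asymp\alpha^n,
\end{equation}
with a fixed $\delta>0$. The factor $1-\alpha^{-k}$ causes two difficulties. We overcome both by using that its logarithm is exponentially small in terms of its height.

First, the usual bounds for linear forms in logarithms involve the product of the heights, and this is too large to bound $p$. It has been known since Shorey \cite{Shorey} that numbers close to $1$ give better bounds. In Section~\ref{sec:exp} we prove a version in which each number is close to $1$ on its own scale. The proof uses Schneider's method and Laurent's interpolation determinants, as presented in \cite{Waldschmidt}. For related ways of bounding exponents see \cite{Bugeaud}.

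Second, for fixed $p$ and $q$ we follow Corvaja and Zannier \cite{CZ1,CZ2}: we expand $b$ in a series and apply the Subspace Theorem. If $k\to\infty$ and $k=o(n)$, the coefficients involve $(1-\alpha^{-k})^{1/p}$. They lie in no fixed number field, so the moving target theorem of Ru and Vojta \cite{RV} does not apply. In Section~\ref{sec:fixed} we adapt Schmidt's proof, in the form given in \cite{Evertse} and \cite[Chapter 7]{BG}, by making these roots variables of the auxiliary polynomial.

Finally, a family is an identity between Laurent polynomials. Theorems~\ref{thm:irred} and~\ref{thm:three} follow from an elementary study of such identities.

\section{Proof of Theorem \ref{thm:structure}(i)}\label{sec:exp}

\begin{prop}\label{prop:lfl}
Let $t\ge0$, and let $\eta_1,\dots,\eta_t,y$ be positive elements of a real number field $K$. Let $p\ge1$ and $b_1,\dots,b_t$ be integers with $|b_i|\le p$. Suppose that $A,H\ge1$ and $1\le H_i\le H$ satisfy
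\[
h(\eta_i)\le AH_i,\qquad|\log\eta_i|\le Ae^{-H_i},\qquad h(y)\le AH.
\]
If $\Lambda=\sum_ib_i\log\eta_i-p\log y$ is non-zero, then
\[
\log|\Lambda|\ge-(2A\log3p)^CH,
\]
where $C$ is effective and depends only on $t$ and $[K:\QQ]$.
\end{prop}

\begin{proof}
We use induction on $t$. The case $t=0$ is Liouville's inequality, so let $t\ge1$. All constants in this proof depend only on $t$ and $[K:\QQ]$. With a large constant $C_0$ and with $H_0=H$, put
\begin{gather*}
Z=\lceil C_0A\log3p\rceil,\qquad S=Z^{t+1},\qquad M=c(t)S^{t+1},\qquad Q=2MZSH,\\
L_i=\lfloor2MH/H_i\rfloor,\qquad T_i=SL_i\qquad(0\le i\le t).
\end{gather*}
Then $L_i\ge L_0=2M$ and $Q/(2ZH_i)\le T_i\le Q/(ZH_i)$. For $\lambda\in\ZZ^{t+1}$ let $x_i(\lambda)=p\lambda_i+b_i\lambda_0$. Consider the matrix with entries
\[
\prod_{i=1}^t\binom{x_i(\lambda)}{\tau_i}\cdot\bigl(y^{\lambda_0}\eta_1^{\lambda_1}\cdots\eta_t^{\lambda_t}\bigr)^s.
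\]
Its rows are indexed by $0\le\tau_i\le T_i$ and $0\le s\le S$, and its columns by $0\le\lambda_i<(t+1)L_i$. The number $N$ of rows satisfies $N\ge2^{-t}Z\prod_{i=1}^t(Q/H_i)$ and $\log N=O(Q)$.

\step{Case 1: the rows are independent.}
Let $\Delta\ne0$ be a minor of order $N$. We have $|x_i(\lambda)|\le R_i:=2(t+1)pL_i$. For complex $x$ and $\tau\le T$ we also have
\begin{equation}\label{eq:binom}
\left|\binom x\tau\right|\le(1+|x|/T)^Te^T.
\end{equation}
Thus $\Delta$ is the value of an integer polynomial of length $e^{O(NQ)}$, of degree $O(NT_i)$ in $\eta_i$ and $O(NT_0)$ in $y$. Liouville's inequality gives $\log|\Delta|\ge-O(NQ)$.

Suppose that $|\Lambda|\le e^{-C_1Q}$, where $C_1$ is a large constant. Each entry equals $f_{\tau,s}(x(\lambda))\,e^{-s\lambda_0\Lambda/p}$, where
\[
f_{\tau,s}(x)=\prod_{i=1}^t\binom{x_i}{\tau_i}\eta_i^{sx_i/p}.
\]
By \eqref{eq:binom} and the bound for $|\log\eta_i|$, we have $|f_{\tau,s}|\le e^{O(Q)}$ on the polydisc $|x_i|\le2R_ie^{H_i}$. Truncate the Taylor series of $f_{\tau,s}$ to the monomials $x^\nu$ with $\sum\nu_iH_i\le C_1Q$. By Cauchy's inequalities, each entry differs from the value of the truncated series at $x(\lambda)$ by at most $e^{O(Q)-C_1Q}$.

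There are at most $(2C_1)^t\prod(Q/H_i)$ such monomials. This is at most $N/2$ if $C_0$ is large in terms of $C_1$, and then the matrix of truncated values has rank at most $N/2$. Expanding $\Delta$ by multilinearity gives
\[
\log|\Delta|\le O(NQ)-C_1NQ/2.
\]
The implied constants do not depend on $C_0$ or $C_1$, so this is a contradiction for large $C_1$. Hence $\log|\Lambda|>-C_1Q$, which is a bound of the required form.

\step{Case 2: the rows are dependent.}
Proposition~\ref{prop:zero} applies to the set $\Sigma$ of points $(x(\lambda),y^{\lambda_0}\prod\eta_i^{\lambda_i})$ with $0\le\lambda_i<L_i$. Since $\Lambda\ne0$, one of $y,\eta_1,\dots,\eta_t$ differs from $1$. So the last coordinate takes at least $L_0>c(t)S$ values, and therefore $E\ne\CC^t$.

Let $e_1,\dots,e_t$ be the images of the standard basis in $\CC^t/E$, and put $e_0=\sum_{j\ge1}b_je_j/p$. Let $\Sigma'$ be the set of all sums $\sum_{j=0}^t\lambda_je_j$ with $0\le\lambda_j<L_j$. For every $I\subseteq\{1,\dots,t\}$ indexing a basis we have
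\begin{equation}\label{eq:count}
\prod_{j\in I}L_j\le\#\Sigma'\le M\prod_{j\in I}L_j.
\end{equation}
Fix such an $I$ and some $i\in I$. Let $\varphi$ be the coordinate function belonging to $e_i$, and let $\mathcal B$ be the set of sums $\sum_{j\in I}\lambda_je_j$ with $0\le\lambda_j<L_j$. By \eqref{eq:count}, the set $\Sigma'$ does not contain $M+1$ disjoint translates of $\mathcal B$.

Let $0\le j\le t$ and $j\notin I$. Two of the translates $\mathcal B+le_j$ with $0\le l\le M$ meet, so $\varphi(e_j)$ is rational with denominator at most $M$. Suppose moreover that $j\ge1$ and $\varphi(e_j)\ne0$. Exchanging $i$ for $j$ gives another basis, so \eqref{eq:count} implies $M^{-1}\le L_i/L_j\le M$. With $m=\lfloor(L_j-1)/M\rfloor\ge L_j/(2M)$, two of the translates $\mathcal B+lme_j$ also meet, so $m|\varphi(e_j)|<L_i$. Hence
\[
(2M)^{-1}\le H_i/H_j\le2M,\qquad|\varphi(e_j)|\le2M^2.
\]

Multiplying the numbers $\varphi(e_j)$ by their least common denominator gives integers $u_0,\dots,u_t$ of size $M^{O(1)}$, with $u_i\ne0$ and $\sum_{j\ge1}u_jb_j=pu_0$. It follows that
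\[
u_i\Lambda=\sum_{j\ge1,\ j\ne i}b_j\log\bigl(\eta_j^{u_i}\eta_i^{-u_j}\bigr)-p\log\bigl(y^{u_i}\eta_i^{-u_0}\bigr).
\]
This form satisfies the hypotheses for $t-1$, with $A$ replaced by $AM^{O(1)}$ and with $H_j$ replaced by $\min(H_i,H_j)$ whenever $u_j\ne0$. Since $M\le(2A\log3p)^{O(1)}$, the induction hypothesis finishes the proof.
\end{proof}

Now take a solution of \eqref{eq:two} with $n$ large, and put
\[
\Lambda_0=\log(a\alpha^n/b^p),\qquad\Lambda_2=\Lambda_0+\log(1-\alpha^{-k})-\log(1-b^{q-p}).
\]
We attach the numbers $k\log\alpha$ and $(p-q)\log b$ to the last two terms of $\Lambda_2$, and denote them by $H'\le H''$ in increasing order. Let $\Lambda_1$ be the sum of $\Lambda_0$ and the term attached to $H'$.

\begin{lemma}\label{lem:exp}
If $\Lambda_0,\Lambda_1,\Lambda_2$ are non-zero, then $p$ is effectively bounded. For solutions with $H''-H'=O(1)$, the condition $\Lambda_1\ne0$ can be omitted.
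\end{lemma}

\begin{proof}
By \eqref{eq:basic},
\[
|\Lambda_0|\ll e^{-H'}+e^{-\delta n},\qquad|\Lambda_1|\ll e^{-H''}+e^{-\delta n},\qquad|\Lambda_2|\ll e^{-\delta n}.
\]
Write $n=pn'+r$ with $0\le r<p$, and put $y=b\alpha^{-n'}$. Then $h(y)\ll\log b$ and $\Lambda_0=\log a+r\log\alpha-p\log y$. We apply Proposition~\ref{prop:lfl} with a constant $A$. We take $H_i=1$ for $a$ and $\alpha$, and $H_i=1+H'$ and $1+H''$ for the other two numbers when they are present.

Write $X\lesssim Y$ for $X\le(\log3p)^{O(1)}Y$. Since $n\asymp p\log b$, it suffices to prove $n\lesssim\log b$. The form $\Lambda_0$ gives $\min(n,H')\lesssim\log b$, so we may assume $H'\lesssim\log b$. Then $\Lambda_1$ gives $\min(n,H'')\lesssim\log b$, so we may assume $H''\lesssim\log b$. This second step is unnecessary if $H''-H'=O(1)$. Finally, $\Lambda_2$ gives $n\lesssim\log b$.
\end{proof}

If one of the three forms vanishes, then $a\alpha^{n_1}$ or $a(\alpha^{n_1}-\alpha^{n_2})$ is rational. Both numbers are $\asymp\alpha^n$. If $\alpha$ is irrational, both have a conjugate of size $O(\alpha^ne^{-\delta n})$, so $n$ is effectively bounded, and hence so is $p$. This proves Theorem~\ref{thm:structure}(i).

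\section{Proof of Theorem \ref{thm:structure}(ii)}\label{sec:fixed}

In this section $p>q\geq1$ are fixed, and $\alpha$ may be rational. Our first goal is a variant of the Subspace Theorem, Proposition~\ref{prop:moving}.

Let $K\subset\CC$ be a number field containing $\alpha$ and the $p$-th roots of unity, and let $v_0$ be the place given by the inclusion. Let $S$ be a finite set of places, containing the infinite ones, such that $\alpha$ is an $S$-unit. Absolute values are normalized so that the product formula holds and $|2|_v=2^{s_v}$ at the infinite places, with $\sum s_v=1$. At finite places we put $s_v=0$.

We consider an infinite sequence of pairs of positive integers $(n,k)$ with
\[
k\to\infty,\qquad k/n\to0,\qquad\text{and we put}\quad\gamma=(1-\alpha^{-k})^{1/p}.
\]
Thus $\gamma\to1$ and $h(\gamma)\asymp k$. We pass to infinite subsequences freely.

\begin{lemma}\label{lem:degree}
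For large $k$ we have $[K(\gamma):K]=p$.
\end{lemma}

\begin{proof}
Otherwise Kummer theory gives $1-\alpha^{-k}=y^l$ with $y\in K$ and a prime $l\mid p$. Let $\zeta$ be a primitive $l$-th root of unity. Then $1-y$ and $1-\zeta y$ divide $\alpha^{-k}$ in $\OS$, so they are $S$-units. They satisfy $(1-\zeta y)-\zeta(1-y)=1-\zeta$. By Proposition~\ref{prop:unit} there are only finitely many such $y$.
\end{proof}

A \emph{system} consists of the following data, independent of $(n,k)$: a matrix $A\in\mathrm{GL}_N(\ZZ)$ with $N\ge2$, integers $e_1,\dots,e_N\ge0$, and real numbers $c_{v,i}$ for $v\in S$ and $1\le i\le N$. We put $c_v=\sum_ic_{v,i}$ and require that
\[
c_*:=\sum_{v\in S}c_v<0.
\]
For $x\in K^N$ let $\tilde x=(\gamma^{-e_i}x_i)_i$. Put $L_{v_0,i}(x)=(A\tilde x)_i$, and $L_{v,i}(x)=x_i$ for $v\ne v_0$. Finally, let
\[
\Pi=\{x\in\OS^N:\ |L_{v,i}(x)|_v\le e^{c_{v,i}n}\text{ for all }v\in S\text{ and all }i\}.
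\]

\begin{lemma}\label{lem:hyper}
Suppose that for each $(n,k)$ there is a hyperplane $E\subset K^N$ with a basis in $\Pi$. Then on a subsequence $E=\{x:\mathbf t\cdot\tilde x=0\}$ for a fixed non-zero $\mathbf t\in\ZZ^N$.
\end{lemma}

\begin{proof}
We may assume that either $h(E)=o(n)$, or $h(E)\ge\kappa n$ with a fixed $\kappa>0$. Step~1 treats the first case. Steps~2--4 show that the second is impossible.

\step{Step 1: small height.}
Let $\nu\cdot x$ be the determinant formed by $x$ and the basis of $E$, so that $\nu\in\OS^N$. Write $\nu\cdot x=\sum_i\nu_{v,i}L_{v,i}(x)$. Cramer's rule gives $|\nu_{v,i}|_v\ll e^{(c_v-c_{v,i})n}$. We may assume that the sets $I_v=\{i:\nu_{v,i}\ne0\}$ are constant. Choose $i(v)\in I_v$ with $c_{v,i(v)}$ maximal.

Let $\nu_j\ne0$. The non-zero numbers $\nu_{v,i(v)}/\nu_j$ have bounded degree and height $o(n)$. By Liouville's inequality,
\[
\prod_{v\in S}|\nu_{v,i(v)}|_v\ge e^{-o(n)}\prod_{v\in S}|\nu_j|_v\ge e^{-o(n)}.
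\]
Hence $\sum_vc_{v,i(v)}\le c_*<0$.

The conditions $\nu_{v,i}=0$ for $i\notin I_v$ are fixed rational linear equations for the vector $(\nu_i\gamma^{e_i})_i$. By Lemma~\ref{lem:degree}, they also hold for the part of this vector on which $e_i$ lies in any one residue class modulo $p$. So they have a fixed non-zero solution $\mathbf t\in\ZZ^N$ supported on one such class. Let $e'$ be the largest $e_i$ in that class.

The form $\ell(x)=\gamma^{e'}\mathbf t\cdot\tilde x$ has coefficients in $\OS$. At each $v\in S$ it is a combination of the $L_{v,i}$ with $i\in I_v$, with coefficients of size $e^{O(k)}$. For $x\in\Pi$ we get $\prod_{v\in S}|\ell(x)|_v\le e^{c_*n+O(k)}<1$, so $\ell(x)=0$. This proves the assertion in the first case.

\step{Step 2: the auxiliary polynomial.}
Now let $h(E)\ge\kappa n$. Fix $C\ge1$ with $C\log|\alpha|_{v_0}\ge2\max|c_{v,i}|$. Then fix a small $\eta\in(0,1)$, an integer $M\ge8CN/\eta^3$, and an integer $T$ so large that
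\begin{equation}\label{eq:T}
(T+CM)^M-T^M<\frac{2C}\eta\bigl((T+\eta M)^M-T^M\bigr).
\end{equation}
Choose members $(n_h,k_h)$, $1\le h\le M$, of the sequence such that $k_1$ and all the ratios $n_h/k_h$ and $k_{h+1}/n_h$ are large. Denote their data by $\gamma_h$ and $E_h$. Lastly, let $D$ be a large multiple of all $n_h$ and $k_h$, and put $d_h=D/n_h$.

Below, constants implied by $O$ are independent of $\eta$, $M$ and $T$, while those implied by $O^*$ may depend on them. Neither kind depends on the chosen members or on $D$.

Take variables $W_h$ and blocks $Z_h$ of $N$ variables, and put
\[
\varepsilon_h=1-W_h^p,\qquad X_{hi}=W_h^{e_i}Z_{hi},\qquad Y_h=AZ_h.
\]
The $\varepsilon_h$ and $X_{hi}$ are algebraically independent. By expanding $W_h=(1-\varepsilon_h)^{1/p}$, we can write any element of $\ZZ[\varepsilon,X]$ as a polynomial in $Y$ whose coefficients are power series in $\varepsilon$. The \emph{weight} of $\varepsilon^l=\prod\varepsilon_h^{l_h}$ is $\sum l_hk_h$. A multi-index $J=(J_{hi})$ with $\sum_iJ_{hi}=d_h$ for all $h$ is \emph{balanced} if
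\[
\Bigl|\sum_hJ_{hi}/d_h-M/N\Bigr|\le\eta M\qquad(1\le i\le N).
\]
By Chebyshev's inequality, the proportion of unbalanced $J$ is at most $N/(\eta^2M)\le\eta/(8C)$.

We seek a non-zero $F\in\ZZ[\varepsilon,X]$ with two properties:
\begin{itemize}
\item[(a)] $F$ involves only monomials $\varepsilon^lX^J$ with $J$ balanced and with weight in $(TD,(T+\eta M)D]$;
\item[(b)] for unbalanced $J$, the coefficient of $Y^J$ in $F$ has no term of weight at most $(T+CM)D$.
\end{itemize}
Given (a), terms of weight at most $TD$ are automatically absent in (b). As $D\to\infty$, the number of $\varepsilon^l$ of weight at most $uD$ is asymptotic to $(uD)^M/(M!\prod k_h)$. So by \eqref{eq:T}, the number of linear equations in (b) is at most half the number of unknowns in (a).

For integers $j\ge0$, the number $p^{2l}\binom{j/p}{l}$ is an integer of size $e^{O(j+l)}$. Hence the equations can be given integer coefficients of size $e^{O^*(D/k_1)}$. Siegel's lemma provides $F$ with $\log\|F\|=O^*(D/k_1)$. The same bound holds when $F$ is written in the variables $W,Z$. The degree of $F$ in $W_h$ is at most $r_h=C'D/k_h$, for a positive integer $C'=O^*(1)$.

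\step{Step 3: a non-zero value.}
Let $\tilde E_h$ be the hyperplane spanned by the $\tilde x$ with $x\in E_h$. Its height is at least $\kappa n_h-O(k_h)$. Thus $d_hh(\tilde E_h)\gg D$ and $r_hh(\gamma_h)\gg D$, whereas $r_1+\log\|F\|=O^*(D/k_1)$. By the choice of the members, Proposition~\ref{prop:roth} applies with $\sigma=1/C'$.

We obtain orders $j_h,I_h$ with $\sum j_hk_h\le D$ and $\sum|I_h|n_h\le D$. We also obtain points $x_h\in\OS^N$ with $|L_{v,i}(x_h)|_v\le O^*(1)e^{c_{v,i}n_h}$, such that
\[
G=\Bigl(\prod_h\frac{\partial_{X_h}^{I_h}}{I_h!}\Bigr)\Bigl(\prod_h\frac{W_h^{j_h}\partial_{W_h}^{j_h}}{j_h!}\Bigr)F
\]
has a non-zero value $\xi$ at $W_h=\gamma_h$, $Z_h=\tilde x_h$. Here $\partial_{W_h}$ is taken with $Z$ fixed, and $\partial_{X_{hi}}=W_h^{-e_i}\partial_{Z_{hi}}$. At this point $\varepsilon_h=\alpha^{-k_h}$, $X_h=x_h$ and $Y_{hi}=L_{v_0,i}(x_h)$.

The operator $W^j\partial_W^j/j!$ multiplies each monomial in $W,Z$ by a binomial coefficient. It therefore preserves the ring $\ZZ[W^p,X]=\ZZ[\varepsilon,X]$. So $G\in\ZZ[\varepsilon,X]$, $\log\|G\|=O^*(D/k_1)$ and $\xi\in\OS$. This operator is also a polynomial of degree $j$ in $\Theta=W\partial_W$, and
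\[
\Theta\varepsilon=-p(1-\varepsilon),\qquad\Theta X_i=e_iX_i,\qquad\Theta Y_i=0.
\]
Call a multi-index of degrees $d_h-|I_h|$ \emph{good} if it is componentwise at most a balanced one. Then (a) and (b) imply:
\begin{itemize}
\item[(a$'$)] $G$ involves only monomials $\varepsilon^lX^J$ with $J$ good and with weight in $((T-1)D,(T+\eta M)D]$;
\item[(b$'$)] the coefficient $\phi_J$ of $Y^J$ in $G$ has only terms of weight greater than $(T-1)D$, and only terms of weight greater than $(T+CM-1)D$ if $J$ is not good.
\end{itemize}

\step{Step 4: the product formula.}
Since $\eta M\ge1$, a good $J$ satisfies $\sum_hJ_{hi}n_h=MD(1/N+O(\eta))$ for every $i$. For $v\ne v_0$, property (a$'$) therefore gives
\begin{equation}\label{eq:local}
\log|\alpha^{TD}\xi|_v\le MD\bigl(c_v/N+O(\eta)\bigr)+O^*(D/k_1).
\end{equation}

At $v_0$ we use the expansion in $Y$. Each $\phi_J$ is a polynomial in $W$ whose degree and logarithmic length are $O^*(D/k_1)$. Substituting $W_h=(1-z^{k_h})^{1/p}$ gives a holomorphic function on $|z|<1$, bounded by $e^{O^*(D/k_1)}$. Property (b$'$) bounds its order at $z=0$ from below. By Schwarz's lemma, its value at $z=1/\alpha$ is at most $\alpha^{-(T-1)D}e^{O^*(D/k_1)}$. If $J$ is not good, we gain a further factor $\alpha^{-CMD}$, while $\log|Y^J|_{v_0}\le MD\max|c_{v,i}|+O^*(D/k_1)$. By the choice of $C$, the bound \eqref{eq:local} holds at $v_0$ too.

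As $\alpha^{TD}\xi$ is a non-zero $S$-integer, summing over $S$ gives
\[
0\le M\bigl(c_*/N+O(\eta)\bigr)+O^*(1/k_1).
\]
This is false if $\eta$ is small and $k_1$ is large.
\end{proof}

\begin{prop}\label{prop:moving}
Fix a system, and for each $(n,k)$ let $x\in\Pi$ be non-zero. Then on a subsequence the vectors $\tilde x$ satisfy a fixed non-trivial linear relation over $\QQ$.
\end{prop}

\begin{proof}
Let $\lambda\Pi$ be the set obtained by multiplying the bounds at each $v$ by $\lambda^{s_v}$. Let $\lambda_1\le\dots\le\lambda_N$ be the successive minima, with $K$-independent vectors $g_i\in\lambda_i\Pi$. The determinants of the forms are $\asymp1$, so Minkowski's second theorem gives $\lambda_1\cdots\lambda_N\asymp e^{-c_*n}$. We have $\lambda_1\le1$, and the product formula gives $\lambda_1\ge e^{-O(n)}$.

We may therefore assume that $n^{-1}\log\lambda_i\to\mu_i$, where $\mu_1\le0$ and $\sum\mu_i=-c_*>0$. Choose $j$ with $\mu_j\le0<\mu_{j+1}$. For large $n$, the vector $x$ lies in the span $V$ of $g_1,\dots,g_j$.

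We now use Evertse's form of Davenport's lemma \cite{Evertse}. After adding to each $g_l$ an $\OS$-combination of the preceding vectors, and renumbering the forms at each place, we have
\begin{equation}\label{eq:dav}
|L_{v,i}(g_l)|_v\ll e^{c_{v,i}n}\min(\lambda_i,\lambda_l)^{s_v}.
\end{equation}
We recall the proof, to show that the constant does not depend on the forms. Scale the forms by elements of $K_v$ to remove the factors $e^{c_{v,i}n}$. Number them so that $L_{v,N}=\sum_{i<N}\theta_{v,i}L_{v,i}$ on the span of $g_1,\dots,g_{N-1}$, with $|\theta_{v,i}|_v\le1$. Apply induction to these $N-1$ vectors and the first $N-1$ forms. Choose $\xi_{v,l}\in K_v$ such that these forms vanish at $g_N+\sum_{l<N}\xi_{v,l}g_l$. Since $\OS$ is cocompact in $\prod_{v\in S}K_v$, there are $\xi_l\in\OS$ with $|\xi_l-\xi_{v,l}|_v\ll1$. Replace $g_N$ by $g_N+\sum\xi_lg_l$. Then \eqref{eq:dav} holds for $i<N$. It also holds for $i=N$, because the value of $L_{v,N}-\sum\theta_{v,i}L_{v,i}$ at $g_N$ has not changed.

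We may assume that the renumberings are constant. For subsets $I,J\subset\{1,\dots,N\}$ of size $N-j$, let $L_{v,I}$ and $g_J$ be the corresponding exterior products. Put $I_0=\{j+1,\dots,N\}$. By \eqref{eq:dav},
\[
|L_{v,I}(g_J)|_v\ll\prod_{i\in I}e^{c_{v,i}n}\lambda_i^{s_v},
\]
with an extra factor $(\lambda_j/\lambda_{j+1})^{s_v}$ if $I=I_0\ne J$. The product of these bounds over all $v$ and $I$, including the extra factors, is $e^{(\mu_j-\mu_{j+1}+o(1))n}$.

Hence the vectors $g_J$ with $J\ne I_0$ lie in the set $\Pi$ of a system on $\bigwedge^{N-j}K^N$, with matrix $\bigwedge^{N-j}A$ and with the sums of $N-j$ of the $e_i$ as exponents. They span the hyperplane $\{y:y\wedge g_1\wedge\dots\wedge g_j=0\}$. By Lemma~\ref{lem:hyper}, on a subsequence $\tilde g_1\wedge\dots\wedge\tilde g_j$ is proportional to a fixed rational vector. So $\tilde g_1,\dots,\tilde g_j$ span a fixed proper subspace defined over $\QQ$. It contains $\tilde x$, because $x\in V$.
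\end{proof}

We return to \eqref{eq:two}. Let $\Gamma$ be the group generated by $\alpha^{1/p},\alpha_2,\dots,\alpha_d$. By a \emph{term} we mean a function $\xi\theta_1^{n_1}\theta_2^{n_2}$ with fixed $\xi\in\overline\QQ^{\,*}$ and fixed $\theta_1,\theta_2\in\Gamma$.

\begin{lemma}\label{lem:formula}
Every infinite set of solutions of \eqref{eq:two} with the given $p,q$ has an infinite subset on which $(1-\alpha^{-k})^lb$ equals a fixed finite sum of terms, for a fixed integer $l\ge0$.
\end{lemma}

\begin{proof}
We may assume that we are in one of three cases:
\[
\text{(1) } k\text{ is constant};\qquad\text{(2) } k\gg n;\qquad\text{(3) } k\to\infty\text{ and }k=o(n).
\]
Put $\gamma=1$ in case (2), and $\gamma=(1-\alpha^{-k})^{1/p}$ in the other cases. Let $K$ contain $\Gamma$, the $a_i$, $a^{1/p}$ and the $p$-th roots of unity, and also $\gamma$ in case (1). In all cases
\[
R:=U_{n_1}-U_{n_2}=a\alpha^n\gamma^p(1+\gamma^{-p}\rho),
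\]
where $\rho$ is a fixed sum of terms that decreases exponentially in $n$.

Inverting $R=b^p-b^q$ at infinity gives a convergent series $b=\sum_{j\ge0}\beta_jR^{(1-j)/p}$ with rational $\beta_j$. Expand the powers of $1+\gamma^{-p}\rho$ and truncate. For any prescribed $C$ we obtain
\begin{equation}\label{eq:approx}
\bigl|\gamma^{-1}b+\gamma^{-e_2}x_2+\dots+\gamma^{-e_N}x_N\bigr|\le e^{-Cn}
\end{equation}
for large $n$, where $e_i\ge0$ and the $x_i$ are terms defined over $K$. Fix $C=[K:\QQ](2+\log\alpha)$. Among all inequalities of this shape that hold on an infinite subset, take one with $N$ minimal. Then $N\ge2$, and the numbers $\gamma^{-e_i}x_i$ with $i\ge2$ satisfy no fixed non-trivial $K$-linear relation infinitely often.

Choose $S$ so that $x_2,\dots,x_N$ are $S$-units. Put $x_1=b$ and $e_1=1$, and let $A$ be the matrix of the forms $Z_1+\dots+Z_N,Z_2,\dots,Z_N$. On a subsequence all the bounded quantities $n^{-1}\log|x_i|_v$ converge. By \eqref{eq:approx} and the product formula,
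\[
\prod_{v,i}|L_{v,i}(x)|_v\le b\,e^{-Cn/[K:\QQ]}\le e^{-n}.
\]
In case (3), it follows that $x$ lies in the set $\Pi$ of a suitable system, and we apply Proposition~\ref{prop:moving}. In cases (1) and (2) we apply Proposition~\ref{prop:subspace}, noting that $h(x)=O(n)$.

Either way, $\tilde x$ satisfies a fixed non-trivial $K$-linear relation infinitely often. By minimality the relation involves $b$, so
\[
b=\sum_{i\ge2}t_i\gamma^{1-e_i}x_i
\]
with fixed $t_i\in K$. If $\gamma$ is constant, this is the assertion. In case (3), Lemma~\ref{lem:degree} lets us discard all $i$ with $e_i\not\equiv1\pmod p$. The remaining powers of $\gamma$ are integral powers of $1-\alpha^{-k}$.
\end{proof}

\begin{lemma}\label{lem:families}
For fixed $p,q$, all but finitely many solutions of \eqref{eq:two} lie in finitely many families, and the roots of the sequences $(V_t)$ of these families lie in $\Gamma$.
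\end{lemma}

\begin{proof}
Let $g$ be the order of the torsion subgroup of $\Gamma$, and let $\omega_1,\dots,\omega_r$ be a basis of the free group $\Gamma^g$. It suffices to treat solutions with $n_1=gt_1+r_1$ and $n_2=gt_2+r_2$, where $r_1,r_2$ are fixed. Each term is then a monomial in $X_i=\omega_i^{t_1}$ and $Y_i=\omega_i^{t_2}$, and $U_{n_1}-U_{n_2}$ is a Laurent polynomial $R(X,Y)$.

We claim that the points $(t_1,t_2)$ lie on finitely many lines. Otherwise, as there are only countably many rational lines, some infinite sequence of solutions meets every line only finitely often. No non-zero Laurent polynomial in $X,Y$ vanishes infinitely often on this sequence. Indeed, Proposition~\ref{prop:unit} would make $\theta_1^{t_1}\theta_2^{t_2}$ constant on a subsequence for some $\theta_1,\theta_2\in\Gamma^g$, not both $1$, and this confines $(t_1,t_2)$ to a line.

Lemma~\ref{lem:formula} therefore gives a rational function $B(X,Y)$ with $B^p-B^q=R$. It is a Laurent polynomial, since the ring of Laurent polynomials is integrally closed. Give $X_i$ and $Y_i$ the degree $\log|\omega_i|$. The leading form of $R$ is the binomial corresponding to $a\alpha^{n_1}-a\alpha^{n_2}$. It has positive degree, so it is the $p$-th power of the leading form of $B$. But a binomial is a square-free non-unit in this ring. This contradiction proves the claim.

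On a line containing infinitely many solutions, $n_1$ and $n_2$ are linear functions of one integer parameter $t$, with slopes $u_1>0$ and $0\le u_2\le u_1$. Now $R$ is a Laurent polynomial in the $\omega_i^t$. By Lemma~\ref{lem:formula} and the same reasoning, every infinite set of solutions on the line has an infinite subset on which $b=B(\omega^t)$, for a Laurent polynomial $B$ with $B^p-B^q=R$. There are at most $p$ such $B$, so they account for all but finitely many solutions on the line.

Take a $B$ that accounts for infinitely many. Its values $B(\omega^t)$ are algebraic integers. By the Skolem--Mahler--Lech theorem, applied to the differences of conjugates, they are rational exactly on a finite set together with finitely many progressions. The leading form of $R$ is now a monomial, and hence so is that of $B$. Thus $B(\omega^t)\sim\beta\alpha^{u_1t/p}$, and $\beta>0$ because infinitely many values are positive. After finitely many elements are removed, each of the progressions is a family.
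\end{proof}

Theorem~\ref{thm:structure}(ii) follows from part (i) and Lemma~\ref{lem:families}. The last assertion of the theorem holds because $b\to\infty$ in every family, by \eqref{eq:basic}.

\section{Proof of Theorem \ref{thm:irred}}\label{sec:irred}

We start with observations that hold for every non-degenerate sequence. They will be used again in Section~\ref{sec:three}.

Write $\mathcal G=\Gamma\otimes\QQ$ additively, and let $\Omega\subset\mathcal G$ consist of the classes of the $\alpha_i$. These classes are distinct and span $\mathcal G$. The Galois group acts linearly on $\mathcal G$ by permuting them. Take a family from Lemma~\ref{lem:families}, and restrict $t$ to a progression on which all the roots involved lie in $\Gamma^g$. Write $\theta^t$ as $x^w$, where $w$ is $p/u_1$ times the class of $\theta$. The family becomes an identity
\begin{equation}\label{eq:id}
P_1-P_2=B^p-B^q,\qquad P_1=\sum_{w\in\Omega}c_{1,w}x^{pw},\qquad P_2=\sum_{w\in\Omega}c_{2,w}x^{sw},
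\end{equation}
with $s=pu_2/u_1\in[0,p]$. Here $c_{j,w}=a_i\alpha_i^{v_j}$ if $w$ is the class of $\alpha_i$. If $s=p$, then $v_1\ne v_2$, so $c_{1,w}\ne c_{2,w}$ for all $w\ne0$.

Suppose that $\dim\mathcal G\ge2$. Then the convex hull of $\Omega\cup\{0\}$ has an edge $E$ not containing $0$. Choose a linear function that equals $1$ on $E$ and is smaller on the rest of the hull, and let $B_E$ be the corresponding leading form of $B$. By \eqref{eq:id},
\begin{equation}\label{eq:edge}
\text{the set of exponents of }B_E^{\,p}\text{ is exactly }p\,(\Omega\cap E).
\end{equation}

Suppose that $\dim\mathcal G=1$. We identify $\mathcal G$ with $\QQ$ by $\theta\mapsto\log|\theta|/\log\alpha$. If $\alpha$ is rational, then $\Omega\subset[0,1]$, because the $\alpha_i$ are algebraic integers. If $\alpha$ is irrational, then some automorphism acts on $\mathcal G$ as $-1$, so $\Omega=-\Omega$ and $\alpha$ is a quadratic unit. On a suitable progression all the roots involved are even powers of $\alpha$. We regard $x$ as a positive multiple of $\alpha^{u_1t/p}$, scaled so that $B$ has leading term $x$, and we rescale the $c_{j,w}$ accordingly. We note that
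\begin{equation}\label{eq:rational}
\text{if $\alpha$ is irrational and }B=x+\beta+\lambda x^{-1},\text{ then }\beta,\lambda\in\QQ.
\end{equation}
Indeed, in this case $V_t=\xi\theta^t+\beta+\xi'\theta^{-t}$ with $\xi\xi'=\lambda$. Every automorphism fixes $V_t$ and permutes $\theta,\theta^{-1}$, so it fixes $\beta$ and permutes $\xi,\xi'$.

Now let the characteristic polynomial be irreducible, with $d\geq 2$. Then $\alpha$ is irrational. Every root is conjugate to the dominant one, so the sequence is non-degenerate. By Theorem~\ref{thm:structure}, it suffices to study the identity \eqref{eq:id}.

\step{Step 1: reduction to quadratic units.}
The class of $\alpha$ is a vertex of the convex hull of $\Omega\cup\{0\}$, since it alone maximizes $\log|\cdot|$. By conjugation, every point of $\Omega$ is a vertex. If $\dim\mathcal G\ge2$, then \eqref{eq:edge} makes $B_E^{\,p}$ a binomial, which is impossible. Hence $\alpha$ is a quadratic unit and $\Omega=\{1,-1\}$. So $R=P_1-P_2$ has one of the forms
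\begin{align*}
R&=x^p+m+\mu x^{-p}&&(s=0\text{ or }s=p),\\
R&=x^p+Ax^s+\mu(A'x^{-s}+x^{-p})&&(0<s<p).
\end{align*}
Here $m\in\ZZ$, $A<0$ and $|AA'|=1$. Moreover $\mu=\pm a_1a_2$ if $s<p$, and $\mu=\pm a_1a_2(\alpha_1^k-1)(\alpha_2^k-1)$ if $s=p$. So the denominator of $\mu$ divides that of $a_1a_2$. The lowest term of $B$ is $\lambda x^{-1}$, where $\lambda^p=\mu$.

\step{Step 2: we have $q\le2$.}
View $B$ and $R$ as Laurent polynomials in a root of $x$. Then $B$ has a zero in $\CC^*$, and this is a zero of $R$ of multiplicity at least $q$. A sum of at most three monomials has no triple zero in $\CC^*$. In the second form of $R$, let $y_1,\dots,y_4$ be the values of the four terms at a triple zero. Applying $(x\,d/dx)^j$ for $j=0,1,2$ gives $y_4=-y_1$, $y_3=-y_2$ and $py_1+sy_2=0$. Then $AA'=y_2y_3/(y_1y_4)=p^2/s^2>1$, which is false.

Put $\tau=1/p$ if $q=p-1$, and $\tau=0$ otherwise. With $Y=B-\tau$ we have
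\[
R=Y^p-\varepsilon Y^{p-2}+\text{lower powers of }Y.
\]
For $(p,q)=(2,1),(3,1),(3,2),(4,2)$ the right-hand side is, respectively,
\[
Y^2-\tfrac14,\qquad Y^3-Y,\qquad Y^3-\tfrac13Y-\tfrac2{27},\qquad Y^4-Y^2.
\]
For all other pairs with $q\leq 2$ we have $\varepsilon=0$.

\step{Step 3: the shape of $Y$.}
For suitable branches, $Y=R^{1/p}+O(x^{-1})$ as $x\to\infty$, and $Y=R^{1/p}+O(x)$ as $x\to0$. If $s\in\{0,p\}$, this gives $Y=x+\lambda x^{-1}$. Otherwise put $\kappa=p-s$. The part of $Y$ with exponents in $(-1,1)$ then equals both
\[
\sum_{1\le j<2/\kappa}\binom{1/p}jA^jx^{1-j\kappa}\qquad\text{and}\qquad\lambda\sum_{1\le j<2/\kappa}\binom{1/p}jA'^{\,j}x^{-1+j\kappa}.
\]
The numbers $|\binom{1/p}j|$ are positive and strictly decreasing. If $\kappa<1$, two consecutive coefficients $z,z'$ would satisfy $|z'/z|<|A|$ and $|z/z'|<|A'|$, contrary to $|AA'|=1$. If $1\le\kappa<2$, each sum has one term, which forces $\kappa=1$ and $A=\lambda A'$. If $\kappa\geq2$, the sums are empty. Thus in all cases
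\[
Y=x+\beta+\lambda x^{-1},
\]
where $\lambda=\pm p^2\beta^2$ if $s=p-1$, and $\beta=0$ otherwise. By \eqref{eq:rational}, both $\beta$ and $\lambda\ne0$ are rational.

\step{Step 4: comparing coefficients.}
First let $s=p-1$, so that $x^{p-2}$ does not occur in $R$. Then $\binom p2\beta^2+p\lambda=\varepsilon\ge0$. This forces $\lambda=p^2\beta^2$ and $\varepsilon>0$. For the four pairs above we get $\beta^2=\frac1{36},\frac1{30},\frac1{90},\frac1{70}$. Only the first is the square of a rational number. It gives $(p,q)=(2,1)$, $\lambda=1/9$ and $\mu=1/81$.

Now let $s\ne p-1$, so that $\beta=0$. Recall that the constant term of $R$ is an integer. For $(p,q)=(2,1)$ it is $2\lambda-\frac14$, so $\mu=\lambda^2$ has denominator $64$. For $(p,q)=(3,2)$ it is $-\frac2{27}$, which is impossible.

In the remaining cases $p\ge3$ and $\varepsilon\in\{0,1\}$, and the coefficient of $x^{p-2}$ in $R$ is $p\lambda-\varepsilon$. If it vanishes, then $\varepsilon=1$ and $\lambda=1/p$. If it does not, then $s=p-2$ and $A=p\lambda-\varepsilon$. The invariance of $R$ under $x\mapsto\lambda/x$ gives $A=\lambda^2A'$, so $A=-|\lambda|$. Hence $\varepsilon=1$ and $\lambda=1/(p+1)$.

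For $(p,q)=(4,2)$ the constant term $6\lambda^2-2\lambda$ is then $-\frac18$ or $-\frac4{25}$, which is impossible. For $(p,q)=(3,1)$ we obtain $\mu=1/27$ or $\mu=1/64$. This proves Theorem~\ref{thm:irred}.

\section{Proof of Theorem \ref{thm:three}}\label{sec:three}

Suppose that for a sequence of bases $b\to\infty$ there are three solutions
\[
U_{n_1}-b^p=U_{n_2}-b^q=U_{n_3}-b^r,\qquad p>q>r\ge1.
\]
By \eqref{eq:basic}, we have $n_1>n_2>n_3$ and
\begin{equation}\label{eq:sizes}
\alpha^{n_1}\asymp b^p,\qquad\alpha^{n_2}\asymp b^q.
\end{equation}
In particular $n_2\to\infty$ and $n_1-n_2\to\infty$.

\step{Step 1: the exponent $p$ is bounded.}
For irrational $\alpha$ this is Theorem~\ref{thm:structure}(i). Let $\alpha$ be rational. By \eqref{eq:sizes} we have $H''-H'=O(1)$ in Lemma~\ref{lem:exp}. So it suffices to show that $\Lambda_0$ and $\Lambda_2$ vanish only finitely often.

If $\Lambda_0=0$, then the prime factors of $b$ lie in a fixed finite set, and \eqref{eq:two} is a unit equation. If $\Lambda_2=0$, we have the unit equation $\sum_{i\ge2}a_i(\alpha_i^{n_1}-\alpha_i^{n_2})=0$.

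By the hypotheses of the theorem, some $\alpha_j$ with $j\ge2$ is not a root of unity. Choose one of least height. All its conjugates are smaller than $\alpha$ in modulus, so $0<h(\alpha_j)<\log\alpha=h(\alpha)$. If one of the two unit equations holds infinitely often, then by Proposition~\ref{prop:unit}, on a subsequence $\alpha_j^{n_2}$ has a constant ratio to another of its terms. Non-degeneracy excludes the terms $\alpha_i^{n_2}$ with $i\neq j$. The height of $\alpha_i^{n_1}$ is $0$ or at least $n_1h(\alpha_j)$, and the heights of $b^p$ and $b^q$ are at least $n_2\log\alpha-O(1)$. None of these is $n_2h(\alpha_j)+O(1)$, which is a contradiction.

\step{Step 2: two identities.}
We may now fix $p,q,r$, and by \eqref{eq:sizes} also the integer $qn_1-pn_2$. By Lemma~\ref{lem:families}, infinitely many of the tuples $(n_2,n_3,b,q,r)$ lie in one family. On a suitable progression, $n_1$ is also a linear function of its parameter $t$. The equation between the first two solutions holds for infinitely many $t$, and hence on a whole progression. In the notation of Section~\ref{sec:irred} we obtain
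\begin{equation}\label{eq:threeid}
P_1-B^p=P_2-B^q=P_3-B^r=:C,
\end{equation}
where now
\[
P_1=\sum c_{1,w}x^{pw},\qquad P_2=\sum c_{2,w}x^{qw},\qquad P_3=\sum c_{3,w}x^{sw},\qquad0\le s\le q.
\]
If $s=q$, then $c_{2,w}\ne c_{3,w}$ for all $w\ne0$.

Suppose that $\dim\mathcal G\ge2$. By \eqref{eq:edge}, applied to both identities, $B_E^{\,p}$ and $B_E^{\,q}$ have the exponent sets $p(\Omega\cap E)$ and $q(\Omega\cap E)$. But the gap between the first two exponents in the direction of $E$ is the same for all powers of $B_E$. This contradicts $p\ne q$. Hence $\dim\mathcal G=1$, and we normalize $x$ as in Section~\ref{sec:irred}.

\step{Step 3: the shape of $B$.}
The set $\Omega$ contains $1$, so it generates a group $N^{-1}\ZZ$ with $N\geq 1$ an integer. Expanding $B$ in powers of $(P_1-P_2)^{1/p}$ shows that all exponents of $B$ lie in $N^{-1}\ZZ$. By \eqref{eq:threeid} the same is true for $P_3$, so $s$ is an integer.

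Suppose that $B$ has an exponent in $(0,1)$, and let $1-\kappa$ be the largest one. The second largest exponents of $B^p-B^q$ and of $B^q-B^r$ are then $p-\kappa>p-1$ and $q-\kappa>q-1$. Let $w$ be the second largest element of $\Omega$. Since $q\le p-1$, and since $s=q$ or $s\le q-1$, we get $p-\kappa=pw$ and $q-\kappa=qw$. This is impossible, as $w\ne1$.

If $\alpha$ is irrational, the lowest exponent of $B$ is $-1$, and the same argument with $x^{-1}$ excludes exponents in $(-1,0)$. If $\alpha$ is rational, $B$ has no negative exponents. Thus
\[
B=x+\beta+\lambda x^{-1},
\]
with $\lambda=0$ exactly when $\alpha$ is rational.

It follows that $P_1$, $P_2$ and $P_3$ have the same finite set $\Xi$ of non-integral exponents. Suppose that $\xi\in\Xi$, and let $\ell$ be a prime dividing its denominator. Then $\xi p/q$ is an exponent of $P_1$, and $\xi q/p$ is an exponent of $P_2$. One of $p/q$ and $q/p$ has non-positive $\ell$-adic valuation, and repeated multiplication by it yields infinitely many elements of $\Xi$. Hence $\Xi$ is empty, and $N$ divides $p$, $q$ and $s$.

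In particular, all exponents of $P_1$ are multiples of $p/N\ge2$, so $x^{p-1}$ does not occur in $P_1$. Since $P_1=B^p+C$, we conclude that
\begin{equation}\label{eq:beta}
\beta=0\quad\text{if}\quad\deg C\le p-2.
\end{equation}
Note that $\deg C\le\max(r,s)\le q$.

\step{Step 4: rational $\alpha$.}
By the hypotheses of the theorem, the least positive $w\in\Omega$ is less than $1$. So $N\ge2$, and hence $q\le p-2$. Now \eqref{eq:beta} gives $B=x$ and $P_1-P_2=x^p-x^q$. But $x^{qw}$ occurs in $P_2$ and not in $P_1$, which is a contradiction.

\step{Step 5: irrational $\alpha$.}
By \eqref{eq:rational}, $B$ has rational coefficients. Suppose first that $s=q$. Let $w$ be the least positive element of $\Omega$, and let $\alpha_i$ be the corresponding root. The coefficients of $x^{qw}$ in $P_1-P_2$ and in $P_2-P_3$ show that $c_{2,w}$ and $c_{3,w}$ are rational. Their quotient is a power of $\alpha_i$ with non-zero exponent. It cannot be rational, because $|\alpha_i|>1$ and $\alpha_i$ has a conjugate of modulus $|\alpha_i|^{-1}$.

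Hence $s\le q-1$. Then $\deg C\le q-1$, and $\beta=0$ by \eqref{eq:beta}. Also $a\alpha^{n_1}=x^p$ and $a\alpha^{n_2}=x^q$. If $w$ is the class of $\alpha_i$, it follows that $|c_{1,w}|=|a_i|a^{-w}=|c_{2,w}|$. For $w=-1$ this says $|\lambda|^p=|\lambda|^q$, so $|\lambda|=1$.

If $p=q+1$, then $N=1$, and the exponents of $P_1-P_2$ lie in $\{0,\pm q,\pm p\}$. But $B^p-B^q$ contains the term $p\lambda x^{q-1}$, and $0<q-1<q$.

If $p\ge q+2$, then $P_1=B^p+C$ contains the term $p\lambda x^{p-2}$. This forces $p/N=2$, and therefore $q=N$ and $s=0$. With $w=1-1/N$ we get $|c_{2,w}|=|c_{1,w}|=p$. However, $c_{2,w}$ is the coefficient of $x^{q-1}$ in $B^q-B^r$, which is $0$ or $-1$. This last contradiction proves Theorem~\ref{thm:three}.

\end{document}
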